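# Many-body dynamics at a modulation-induced Feshbach resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this work, we determine when a periodically modulated molecular level acts as a Feshbach resonance for any number of atoms, and not only for one colliding pair. We treat $N$ bosons or fermions in the three-dimensional two-channel model and keep all Floquet sidebands. If the phase factor of the molecule has no sidebands above the atomic threshold, the full $N$-body evolution converges at high modulation frequency $\omega$ to that of a static resonance. The error is of order $\omega^{-1/4}$, and this exponent is optimal. Our bound is polynomial in $N$ and independent of the range of the coupling. Trains of Lorentzian pulses meet the condition and give any width below the static one, and a number of harmonics logarithmic in $\omega$ is sufficient. For every other fixed waveform, including every sinusoid, a short-range resonance disappears in the same limit.

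---

A Feshbach resonance is valuable because a few two-body parameters fix the interactions of an entire gas [1]. Wang *et al.* [2] recently observed that such a resonance can be induced by shaking a molecular level with intensity-modulated light, even if the level never reaches the atomic threshold. For a sinusoidal shift of amplitude $A$, they dropped the rapidly oscillating terms of the two-body problem and obtained

$$a_s=a_{\rm BK}\Big(1-\frac{\Delta_m}{-m\omega-\omega_0}\Big),\qquad \Delta_m\propto J_m^2(A/\omega). \tag{1}$$

They also estimated the pair loss caused by the discarded sidebands and suggested reducing it with several tones. Quantum simulation needs more than Eq. (1): the driven gas as a whole must evolve like a gas at a static resonance.

The two-body problem is well developed. Smith predicted resonances under magnetic modulation [3]. Sykes, Landa and Petrov found that a sinusoidally driven scattering length causes no zero-energy two-body heating on its resonance curves [4], and Dauer, Pelster and Eggert related such resonances to Floquet bound states [5]. Experiments have reduced the loss with a second tone [6] and by interference between molecular levels [7,8]. Beyond two atoms, the available treatments use linear response [9], mean-field equations [10], or the Born–Oppenheimer approximation for three bodies [4]. The last of these shows that three atoms can absorb energy from a drive that does not heat two. General theorems on slow Floquet heating [11] assume bounded local interactions and do not cover a contact coupling.

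Here we prove the $N$-body counterpart of Eq. (1), with an explicit error bound, and identify exactly the waveforms for which it holds. We are not aware of an earlier controlled result of this kind for arbitrary $N$. The relevant waveforms are known in other settings. Their one-sided spectrum underlies minimal-excitation pulses in electron transport [12], and drives of this type can prevent the ionization of a one-particle model atom [13]. Our contribution is the interacting $N$-body theorem, its converse and its optimal rate.

We first specify the model, setting $\hbar$ and the atomic mass to one. Label the atoms $1,\dots,N$ and fix a set of pairs that are allowed to bind. A configuration $M$ is a collection of disjoint allowed pairs, each forming a molecule of mass two. A state has one wave function for each $M$, depending on the positions of the molecules and the unpaired atoms. Identical bosons and two-component fermions correspond to invariant subspaces of the appropriate symmetry, so all our results apply to both.

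For a pair $p=\{j,l\}$ and a radial function $F$, let $E_p[F]$ dissociate the molecule $p$ into the relative wave function $F$:

$$(E_p[F]\Psi)_M=F(x_j-x_l)\,\Psi_{M\cup\{p\}}\big(\tfrac{x_j+x_l}{2},\dots\big). \tag{2}$$

This component is zero unless both atoms are unpaired in $M$. We write $E[F]=\sum_pE_p[F]$. The two-channel Hamiltonian is

$$H[g,\varepsilon]=H_0+U+(\varepsilon+g^2\sigma)N_{\rm mol}+g\big(E[\rho]+E[\rho]^\dagger\big). \tag{3}$$

Here $H_0$ is the kinetic energy and $N_{\rm mol}$ counts molecules. The form factor $\rho\ge0$ is smooth and radial, has unit integral, and vanishes beyond a range $\ell$. The constant $\sigma=\langle\rho,(-\Delta)^{-1}\rho\rangle$ removes the static level shift. The term $U$ is any bounded self-adjoint operator commuting with $N_{\rm mol}$. It can contain a trap of finite depth and background interactions among atoms and molecules.

We put $\nu=g^2/4\pi>0$. For $U=0$ and $\ell\to0$, Eq. (3) has scattering length $-\nu/\varepsilon$ and range parameter $R^*=1/\nu$ [14].

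The modulation is

$$\varepsilon(t)=\varepsilon_0+\omega\,u(\omega t), \tag{4}$$

where $u$ is real, smooth and $2\pi$-periodic, with integer mean. An uncoupled molecule then acquires the periodic phase factor

$$c(\theta)=e^{-i\int^\theta u}=\sum_n c_ne^{-in\theta},\qquad \theta=\omega t. \tag{5}$$

We choose the constant of integration so that $c_0\ge0$. Sideband $n$ has energy $n\omega$, and we call the drive *one-sided* if $c_n=0$ for all $n>0$. The sinusoid $u=-m+(A/\omega)\cos\theta$ has $|c_n|=|J_{m+n}(A/\omega)|$ and is never one-sided for $A\ne0$.

The position of the induced resonance follows from a two-body calculation. Define

$$h(k)=\iint\rho(x)\rho(y)\,\frac{1-e^{ik|x-y|}}{|x-y|}\,d^3x\,d^3y , \tag{6}$$

which tends to $-ik$ at short range. For $\nu\ll\sqrt\omega$, the periodic problem

$$(u-i\partial_\theta)b+\frac\nu\omega\sum_nh(\sqrt{n\omega})\,b_ne^{-in\theta}=\zeta b \tag{7}$$

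has an eigenvalue $\zeta$ near zero, constructed in the Supplementary Material. For $n<0$ the square root is $i\sqrt{|n|\omega}$. The effective detuning is

$$\delta=\varepsilon_0+\omega\,{\rm Re}\,\zeta=\varepsilon_0+\nu\sum_n|c_n|^2\,{\rm Re}\,h(\sqrt{n\omega})+O(\nu^2). \tag{8}$$

It does not depend on $N$, and the bias $\varepsilon_0$ can set it to any value.

Let $\mathcal U(t)$ be the exact propagator of $H[g,\varepsilon(t)]$. In the rotating frame it becomes $\mathcal V(t)=c(\omega t)^{-N_{\rm mol}}\,\mathcal U(t)\,c(0)^{N_{\rm mol}}$. We compare it with the static Hamiltonian

$$H_s=H[gc_0,\delta].$$

**Theorem 1.** *There are an absolute constant $C_0$, and constants $\alpha_0,C>0$ depending only on an upper bound for $|u|$, with the following property. Let $\nu\le\alpha_0\sqrt\omega$ and $\mu\ge\max\{C_0N^6\nu^2,\ N|\delta|,\ \|U\|\}$. Then, for every $N$, $\rho$, $t$ and every $\Phi$ in the domain of $H_s$,*

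$$\big\|[\mathcal V(t)-e^{-iH_st}]\Phi\big\|\le C\,\vartheta\,(1+\mu|t|)\,\big\|(1+|H_s|/\mu)\Phi\big\|, \tag{9}$$

*where*

$$\vartheta=\Big(\frac\mu\omega\Big)^{1/4}+\Big(\frac\omega\mu\Big)^{1/4}\sum_{n>0}n^{1/4}|c_n| . \tag{10}$$

For a one-sided drive the second term in Eq. (10) vanishes. The driven system then reproduces a static resonance whose width is multiplied by $c_0^2$, at any detuning, including the pole of the scattering length. The agreement holds for times up to $o(\omega^{1/4})$. It concerns the whole wave function, so it includes atom–molecule scattering, recombination and all higher collisions.

In particular, each bound state of $H_s$ becomes a long-lived state of the driven system. Examples are the Efimov trimers of a narrow resonance [15], whose sizes now scale with $R^*/c_0^2$. The exponent $1/4$ cannot be improved, even for two atoms (Sec. VI of the Supplementary Material).

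The nonconstant one-sided drives are precisely the finite sums of periodic Lorentzian pulses of area $-2\pi$. With one pulse per period,

$$u(\theta)=-\frac{1-r^2}{1-2r\cos\theta+r^2},\qquad c(\theta)=\frac{r-e^{i\theta}}{1-re^{i\theta}},\qquad 0<r<1, \tag{11}$$

and $c_0=r$. At large $\omega$ and fixed $\delta$ the level stays below threshold throughout the cycle, with mean binding energy close to $\omega$. The width fraction $r^2$ takes any value in $(0,1)$, whereas $J_m^2<0.34$ for $m\ne0$. An unlimited bandwidth is unnecessary. Keeping only

$$L\ge\frac{\ln(\omega/\mu)}{2\ln(1/r)} \tag{12}$$

harmonics of $u$ preserves the rate $\omega^{-1/4}$.

The one-sided condition is also necessary. Any drive can be written in the form (4) with $|\varepsilon_0|\le\omega/2$, by shifting the integer mean of $u$.

**Theorem 2.** *Fix $N$, $g$, $U$ and a waveform with $c_n\ne0$ for some $n>0$. Let $\omega\to\infty$ with $\omega\ell^2\to0$ and with any choice of $|\varepsilon_0|\le\omega/2$. Then, for every state $\Phi$ without molecules and every $T$,*

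$$\sup_{|t|\le T}\big\|[\mathcal U(t)-e^{-i(H_0+U)t}]\Phi\big\|\to0 . \tag{13}$$

The atoms thus cease to feel the molecular level, wherever the bias is set. The reason is that a molecule decays at a rate close to $2\nu\sqrt\omega\sum_{n>0}\sqrt n\,|c_n|^2$. This rate grows with frequency and blocks association, as in the quantum Zeno effect. At fixed $A/\omega$ and short range, the Bessel rule (1) is therefore not the high-frequency limit. This is compatible with the loss peaks of Ref. [2], which are measured at finite frequency.

The same growth explains why an ordinary high-frequency expansion cannot give Theorem 1: its second-order term is of order $\nu\sqrt\omega$. We instead replace every molecule by a complete two-body Floquet wave function. The replacement is an exponential transformation of the coupled-cluster type [16], related in purpose to the dressings used for singular particle creation [17]. Its commutator series terminates exactly. The terms that remain involve at most four atoms, are controlled by the kinetic energy at any range, and can be averaged.

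The required ordering of scales is realistic. The cesium resonance near $19.8$ G has a width of $8.3$ mG and a background scattering length near $160$ Bohr radii [18]. With the slope of about $0.8$ MHz/G seen in Ref. [2], this gives $R^*\approx1.4\ \mu$m, so $\nu^2$ corresponds to about $40$ Hz. The modulation at $229$ kHz in Ref. [2] lies far above this scale and well below the van der Waals scale of a few MHz.

Our bound is nevertheless not a numerical guarantee for that experiment. The constants are not optimized, and the factor $N^6$ does not permit a thermodynamic limit at fixed $\omega$. The model has one stable molecular level and a uniform drive, and it omits photon scattering. Equation (9) controls all probabilities, but not the mean energy carried by rare fast atoms.

In conclusion, we have extended the modulation-induced Feshbach resonance from a two-body approximation to a theorem for any number of atoms. At short range and high frequency, a fixed waveform leads to one of two outcomes. A one-sided drive realizes the static many-body model with an adjustable width, and any other drive switches the resonance off. Estimates uniform at fixed density, and drives that vary in space, remain open.

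---

# Supplementary Material for: Many-body dynamics at a modulation-induced Feshbach resonance

Norms without a subscript are $L^2$ or operator norms, and $\|\Phi\|_*=\|(1+H_0)\Phi\|$. For periodic functions we use the measure $d\theta/2\pi$ and the Sobolev space $H^1$. No constant depends on $\rho$.

For each $\rho$, the Hamiltonian is a bounded perturbation of $H_0$ that depends smoothly on time, so $\mathcal U(t)$ exists and is unitary. We repeatedly use Duhamel's estimate,

$$\|\Psi(t)-\mathcal U(t)\Psi(0)\|\le\Big|\int_0^t\|(i\partial_{t'}-H)\Psi(t')\|\,dt'\Big|. \tag{S1}$$

## I. Sidebands of a single molecule

For ${\rm Im}\,k\ge0$, Eq. (6) gives $h(0)=0$ and $|h'(k)|\le1$. Moreover, $h$ is real on the imaginary axis. Put $\alpha=\nu/\sqrt\omega$ and $D=u-i\partial_\theta$, and let $S$ multiply the Fourier coefficient $b_n$ by $s_n=h(\sqrt{n\omega})/\sqrt\omega$. Then $|s_n|\le\sqrt{|n|}$, so $S:H^1\to L^2$ has norm at most one. Equation (7) reads $(D+\alpha S)b=\zeta b$.

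The functions $c\,e^{in\theta}$ are an orthonormal eigenbasis of $D$, with eigenvalues $n$. Let $\Pi$ project onto the orthogonal complement of $c$. For $|z|\le1/2$, the map $(D-z)^{-1}\Pi:L^2\to H^1$ is bounded by a constant depending only on $\max|u|$.

**Lemma 1.** *For $\alpha\le\alpha_0$, Eq. (7) has a smooth solution with $|b|\ge1/2$ and*

$$\|b-c\|_{H^1}\le C\alpha,\qquad \zeta=\alpha\langle c,Sc\rangle+O(\alpha^2),\qquad |{\rm Im}\,\zeta|\le\alpha\sum_{n>0}\sqrt n\,|b_n|^2. \tag{S2}$$

*Proof.* Write $b=c+v$ with $v\perp c$. The eigenvalue equation is equivalent to

$$\zeta=\alpha\langle c,S(c+v)\rangle,\qquad v=-\alpha(D-\zeta)^{-1}\Pi S(c+v).$$

For small $\alpha$, the right-hand sides define a contraction of the set $|\zeta|\le1/2$, $\|v\|_{H^1}\le1$. Its fixed point obeys the first two estimates. Since $H^1$ controls the supremum, $|b|\ge1/2$.

Taking the inner product of the equation with $b$ gives $\|b\|^2\,{\rm Im}\,\zeta=\alpha\sum_{n>0}|b_n|^2\,{\rm Im}\,s_n$. This proves the third estimate, because $\|b\|\ge1$. Finally, for fixed $\rho$ the operator $S$ is bounded and commutes with $\partial_\theta$, so the equation implies that $b$ is smooth. ∎

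Next we attach an atomic pair to an arbitrary smooth periodic amplitude $b$. Let $G_k(y)=e^{ik|y|}/4\pi|y|$. Then

$$(-\Delta-k^2)(\rho*G_k)=\rho,\qquad \|\rho*G_k\|\le(8\pi\,{\rm Im}\,k)^{-1/2},\qquad g^2\sigma-g^2\langle\rho,\rho*G_k\rangle=\nu h(k).$$

Assume $\omega\ge1$ and choose

$$k_0=i,\qquad k_n=i\sqrt{|n|\omega}\ \ (n<0),\qquad k_n=\sqrt{n\omega+i}\ \ (n>0).$$

For $n>0$ we have ${\rm Im}\,k_n\ge(3\sqrt{n\omega})^{-1}$ and $|k_n-\sqrt{n\omega}|\le\omega^{-1/2}$. Define

$$F=\sum_nF_ne^{-in\omega t},\qquad F_n=-g\,b_n\,\rho*G_{k_n},\qquad K=(-\Delta-i\partial_t)F+gb\rho. \tag{S3}$$

For fixed $\rho$, the function $F$ is smooth in $t$ with values in the domain of $\Delta$. The Fourier components of $K$ are $(k_n^2-n\omega)F_n$. They equal $-F_0$ for $n=0$, zero for $n<0$, and $iF_n$ for $n>0$. Hence

$$\|F-F_0\|+\|K+F_0\|\le2g\Big[\omega^{-1/4}\sum_{n<0}|b_n|+\omega^{1/4}\sum_{n>0}n^{1/4}|b_n|\Big]. \tag{S4}$$

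The Lipschitz bound on $h$ gives

$$(\varepsilon+g^2\sigma-i\partial_t)b+g\langle\rho,F\rangle=\varepsilon_0b+\omega(D+\alpha S)b+\nu h(i)\,b_0+O\Big(\alpha\sum_n|b_n|\Big). \tag{S5}$$

By the Cauchy–Schwarz inequality, every sum in Eqs. (S4) and (S5) is at most $C\|b\|_{H^1}$.

## II. Exact dressing of the $N$-body Hamiltonian

Write $T_p=E_p[\rho]^\dagger$, and abbreviate $E_p[F]$ by $E_p$. For $p=\{j,l\}$ define

$$Y_p=T_p\Big(1+\sum_{j'}E_{jj'}+\sum_{l'}E_{ll'}+\sum_{j'\ne l'}E_{jj'}E_{ll'}\Big),\qquad Z[F]=\sum_p(1-E_p)Y_p. \tag{S6}$$

The primed atoms lie outside $p$, and only allowed pairs occur.

**Lemma 2.** *Let $b(t)\ne0$ and $F(t)$ be smooth in $t$, with $F$ in the domain of $\Delta$, and put $W=b^{N_{\rm mol}}e^{E[F]}$. Then $W^{-1}(H-i\partial_t)W=\hat H-i\partial_t$, where*

$$\hat H=H_0+e^{-E[F]}Ue^{E[F]}+E[K]+\kappa\,(N_{\rm mol}-E[F])+\frac gb\,Z[F]. \tag{S7}$$

*Here $K=(-\Delta-i\partial_t)F+gb\rho$ and $\kappa=\varepsilon+g^2\sigma+(g\langle\rho,F\rangle-i\dot b)/b$.*

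*Proof.* Conjugation by $b^{N_{\rm mol}}$ multiplies $E[\rho]$ by $b$, divides $T_p$ by $b$, and adds $-i(\dot b/b)N_{\rm mol}$.

Dissociation operators of disjoint pairs commute. The product of two whose pairs share an atom is zero. Thus all dissociation operators commute, and $e^{E[F]}=\prod_p(1+E_p)$.

The kinetic energy of a molecule equals the center-of-mass kinetic energy of its two atoms, so $[H_0,E[F]]=E[-\Delta F]$. Also $[N_{\rm mol},E[F]]=-E[F]$. Both commutators commute with $E[F]$. Conjugation by $e^{E[F]}$ therefore adds $E[(-\Delta-i\partial_t)F]$ to $H_0-i\partial_t$ and replaces $N_{\rm mol}$ by $N_{\rm mol}-E[F]$.

It remains to conjugate $T_p$, which commutes with $E_{p'}$ when $p'$ is disjoint from $p$. The product of $1+E_{p'}$ over all $p'$ that meet $p$ equals $E_p$ plus the bracket in Eq. (S6). On the left of $T_p$, only $E_p$ survives among these operators, because the range of $T_p$ contains the molecule $p$. Finally, $T_pE_p=\langle\rho,F\rangle n_p$, where $n_p$ projects onto configurations containing $p$. Hence

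$$e^{-E[F]}T_pe^{E[F]}=(1-E_p)\big(Y_p+\langle\rho,F\rangle n_p\big).$$

Summing over $p$ and using $\sum_p(1-E_p)n_p=N_{\rm mol}-E[F]$ gives Eq. (S7). ∎

The terms $g^2\sigma$ and $g\langle\rho,F\rangle/b$ diverge separately at zero range. They enter Eq. (S7) only through their sum, which is finite.

## III. Estimates independent of the range

Up to sign, every term of $Z$ has the form

$$B=E_p[f_0]\,T_p\,E_{jj'}[f_1]\,E_{ll'}[f_2],$$

where any of the three $E$ factors may be absent. Let $P_\Omega=(1+H_0/\Omega)^{-1}$.

**Lemma 3.** *With products taken over the factors present, and with an absolute constant $C$,*

$$\|B\Phi\|\le C\prod_a\|f_a\|\ \|\Phi\|_*. \tag{S8}$$

*If each $f_a$ equals $\gamma_a\,\rho*G_i$ for a number $\gamma_a$, then for $\Omega\ge1$*

$$\|(1-P_\Omega)B\Phi\|\le C\,\Omega^{-1/4}\prod_a|\gamma_a|\ \|\Phi\|_*. \tag{S9}$$

*Equation (S9) also holds for $B=1$ and for $B=E_p[\gamma_0\,\rho*G_i]$.*

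*Proof.* Fix an input configuration. Let $w$ be the position of the particle containing $j$ minus that of the particle containing $l$. Let $\xi$ consist of their center of mass and all other positions. The kinetic energy is $H_\xi-\Delta_w/2m_r$, with $1/2\le m_r\le1$.

For $z\ge1$ and any displacement $d$,

$$\int\frac{d^3q}{(q^2+z)^2}=\frac{\pi^2}{\sqrt z},\qquad \int\frac{|e^{iq\cdot d}-1|^2}{(q^2+1)^2}\,d^3q\le C|d| . \tag{S10}$$

Fourier transformation and the Cauchy–Schwarz inequality therefore give, uniformly in $w$,

$$\|(1+H_\xi)^{1/4}\Phi(w,\cdot)\|\le C\|\Phi\|_*,\qquad \|\Phi(w+d,\cdot)-\Phi(w,\cdot)\|\le C|d|^{1/2}\|\Phi\|_*. \tag{S11}$$

In the output, let $X$ be the center of the pair $p$. Put $y_0=x_j-x_l$, $y_1=X-x_{j'}$ and $y_2=X-x_{l'}$. The operator $B$ preserves the center of mass of the atoms involved, and these changes of variables have unit Jacobian. The output is

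$$v(y,\xi)=\int d^3s\,\rho(s)\,f_0(y_0)\,f_1\big(y_1+\tfrac s2\big)\,f_2\big(y_2-\tfrac s2\big)\,\Phi\big(\tfrac{y_2-y_1}{2}+\tau s,\ \xi\big). \tag{S12}$$

For an absent factor, omit $f_a$ and set $y_a=0$. The number $\tau$ is $1$, $3/4$ or $1/2$ when none, one or both of $f_1,f_2$ are present. Since $\rho$ is a probability density, Minkowski's inequality and Eq. (S11) prove Eq. (S8).

For Eq. (S9), it suffices to take all $\gamma_a=1$. The second integral in Eq. (S10) gives $\|f_a(\cdot+d)-f_a\|\le C|d|^{1/2}$. Together with Eqs. (S11) and (S12), this yields

$$\|H_\xi^{1/4}v\|\le C\|\Phi\|_*,\qquad \|v(\cdot+d,\cdot)-v\|\le C|d|^{1/2}\|\Phi\|_*,$$

where $d$ now shifts the variables $y$, of which there are at most nine.

The output kinetic energy is at most $H_\xi-C\Delta_y$. As Fourier multipliers,

$$0\le1-P_\Omega\le(H_\xi/\Omega)^{1/4}+C\big(1-e^{\Delta_y/\Omega}\big).$$

The operator $e^{\Delta_y/\Omega}$ averages translations over a Gaussian of width of order $\Omega^{-1/2}$. Each of the two terms thus contributes at most $C\Omega^{-1/4}\|\Phi\|_*$. The same argument covers $B=1$ and $B=E_p$, with $w$ absent. ∎

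We now sum over pairs. Let $\mathcal A$ be the matrix on configurations with entry one at $(M,M\cup\{p\})$ and zero elsewhere. Its row sums are at most $N^2/2$ and its column sums at most $N/2$. Schur's test gives $\|\mathcal A\|\le N^{3/2}$, and hence $\|E[F]\|\le N^{3/2}\|F\|$.

Each term $B$ follows a path through configurations, and the path determines the term. The component norms of a sum of such terms are therefore dominated by a product of matrices, with one $\mathcal A$ for each $E$ and one $\mathcal A^T$ for $T_p$. Each factor costs at most $N^{3/2}$.

Put $\lambda=N^{3/2}g$. If $\lambda\le1$ and $\|F\|,\|F'\|\le C_1g$, we obtain

$$\|gZ[F]\Phi\|\le C\lambda\|\Phi\|_*,\qquad \|g(Z[F]-Z[F'])\Phi\|\le CN^{3/2}\|F-F'\|\,\|\Phi\|_*, \tag{S13}$$

where $C$ depends only on $C_1$. Equation (S9) sums in the same way.

## IV. Convergence to the static resonance

We prove Theorem 1. Rescale lengths and times so that $\mu=1$. Then $N|\delta|\le1$, $\|U\|\le1$ and $\lambda^2=4\pi N^3\nu\le4\pi C_0^{-1/2}$. We may assume $\vartheta\le1$, since otherwise Eq. (9) follows from unitarity. In particular, $\omega\ge1$. Taking $C_0$ large also ensures $N\alpha\le\omega^{-1/2}\le\vartheta$.

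*The static Hamiltonian.* Apply Lemma 2 to $H_s$, with $b=1$ and $F_s=-gc_0\,\rho*G_i$. Then $K=-F_s$ and $\kappa=\delta+\nu c_0^2h(i)$, so

$$\hat H_s=H_0+e^{-E[F_s]}Ue^{E[F_s]}-E[F_s]+\delta(N_{\rm mol}-E[F_s])+c_0Q,$$

$$Q=\nu c_0h(i)\,(N_{\rm mol}-E[F_s])+gZ[F_s].$$

Since $\|F_s\|\le g$, Eq. (S13) bounds $\|(\hat H_s-H_0)\hat\Phi\|$ by $C\lambda\|\hat\Phi\|_*+C\|\hat\Phi\|$, with an absolute constant. Fix $C_0$ so that $C\lambda\le1/2$. For $\hat\Phi=e^{-E[F_s]}\Phi$ it follows that

$$\|\hat\Phi\|_*\le C\|(1+|H_s|)\Phi\|. \tag{S14}$$

Section III also gives

$$\|Q\hat\Phi\|\le C\|\hat\Phi\|_*,\qquad \|(1-P_\omega)Q\hat\Phi\|\le C\omega^{-1/4}\|\hat\Phi\|_*. \tag{S15}$$

*The driven Hamiltonian.* Take $b$ from Lemma 1 and $F$ from Eq. (S3). Equation (S2) implies

$$\omega^{1/4}\sum_{n>0}n^{1/4}|b_n|\le C\vartheta,\qquad \omega|{\rm Im}\,\zeta|\le C\nu\vartheta^2,\qquad |b^{-1}-\bar c|\le C\alpha.$$

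Equations (S4) and (S5) then give

$$\|F-F_s\|+\|K+F_s\|\le Cg\vartheta,\qquad \kappa=\delta+\nu c_0h(i)\,\bar c+O(\nu\vartheta). \tag{S16}$$

We insert these estimates into Eq. (S7) and use Eq. (S13) and $N\nu\le1$. The result is

$$\hat H(t)=\hat H_s+[\bar c(\omega t)-c_0]\,Q+R(t),\qquad \|R(t)\hat\Phi\|\le C\vartheta\|\hat\Phi\|_*. \tag{S17}$$

In particular, $\|\hat H(t)\hat\Phi\|\le C\|\hat\Phi\|_*$. We also have

$$\|W(t)\|\le C,\qquad W(t)\,e^{-E[F_s]}=b^{N_{\rm mol}}e^{E[F-F_s]}=c(\omega t)^{N_{\rm mol}}+O(\vartheta) \tag{S18}$$

in operator norm.

*Averaging.* Put $\mathcal N=\|(1+|H_s|)\Phi\|$. The spectral component of $\Phi$ with $|H_s|>\sqrt\omega$ has norm at most $\omega^{-1/2}\mathcal N$. By unitarity we may discard it.

Let $\hat\Phi(t)=e^{-E[F_s]}e^{-iH_st}\Phi$. By Eq. (S14), at all times,

$$\|\hat\Phi\|_*\le C\mathcal N,\qquad \|\hat H_s\hat\Phi\|_*\le C\sqrt\omega\,\mathcal N.$$

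The function $\bar c-c_0$ has zero mean. There is therefore a periodic function $\chi$ with $i\chi'=\bar c-c_0$ and $|\chi|\le4\pi$. Define

$$\Phi_1(t)=\omega^{-1}\chi(\omega t)\,P_\omega Q\hat\Phi(t).$$

Because $H_0P_\omega=\omega(1-P_\omega)$, Eq. (S15) gives $\|\Phi_1\|_*\le C\omega^{-1/4}\mathcal N$. Direct differentiation yields

$$(i\partial_t-\hat H)(\hat\Phi+\Phi_1)=-(\bar c-c_0)(1-P_\omega)Q\hat\Phi-R\hat\Phi+\omega^{-1}\chi P_\omega Q\hat H_s\hat\Phi-\hat H\Phi_1 .$$

The four terms are bounded by $C\mathcal N$ times $\omega^{-1/4}$, $\vartheta$, $\omega^{-1/2}$ and $\omega^{-1/4}$, respectively.

By Lemma 2, the state $\Psi=W(\hat\Phi+\Phi_1)$ therefore solves the driven Schrödinger equation up to a remainder of norm $C\vartheta\mathcal N$. By Eq. (S18), it differs from $c(\omega t)^{N_{\rm mol}}e^{-iH_st}\Phi$ by at most $C\vartheta\mathcal N$ at every time. Equation (S1) now gives Eq. (9). ∎

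## V. Disappearance of the resonance for other waveforms

We prove Theorem 2. Constants in this section may depend on $N$, $g$, $u$, $U$ and the initial state. Since $\omega\ell^2\to0$, dominated convergence gives

$${\rm Im}\langle c,Sc\rangle\to-\Gamma,\qquad \Gamma=\sum_{n>0}\sqrt n\,|c_n|^2>0.$$

Consider the periodic equation

$$(D+\varepsilon_0/\omega+\alpha S)\beta=-g/\omega,$$

and write $\beta=ac+v$ with $v\perp c$. For small $\alpha$, its projection by $\Pi$ gives $\|v\|_{H^1}\le C(\omega^{-1}+\alpha|a|)$. Its projection onto $c$ then gives

$$\tfrac12\alpha\Gamma|a|\le C(\omega^{-1}+\alpha^2|a|).$$

Thus $\|\beta\|_{H^1}\le C\omega^{-1/2}$ for large $\omega$. The same estimates exclude a homogeneous solution. Since $D$ has compact resolvent and $S$ is bounded for fixed $\rho$, the solution $\beta$ exists. It is smooth by the argument in Lemma 1.

Construct $F$ and $K$ from $\beta$ by Eq. (S3). Equations (S4) and (S5) give

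$$\|F\|+\|K\|\le C\omega^{-1/4},\qquad (\varepsilon+g^2\sigma-i\partial_t)\beta+g\langle\rho,F\rangle=-g+O(\omega^{-1/2}).$$

By density and unitarity, we may take $\Phi$ in the domain of $(H_0+U)^2$. Put

$$\Phi(t)=e^{-i(H_0+U)t}\Phi,\qquad \Theta_p=P_\Omega T_p\Phi(t),\qquad \Psi=\Phi(t)+\sum_p(\beta+E_p[F])\Theta_p .$$

For fixed $\Omega$, Lemma 3 bounds $\|\Theta_p\|_*$ and $\|\partial_t\Theta_p\|$ uniformly in $t$ and $\rho$. Hence $\|\Psi-\Phi(t)\|\le C_\Omega\,\omega^{-1/4}$. Applying $H-i\partial_t$ gives

$$\begin{aligned}(H-i\partial_t)\Psi=\sum_p\Big\{&g(1-P_\Omega)T_p\Phi(t)+O(\omega^{-1/2})\Theta_p+E_p[K]\Theta_p\\&+(\beta+E_p[F])(H_0-i\partial_t)\Theta_p\\&+\Big(U+g\sum_{p'\ne p}T_{p'}\Big)(\beta+E_p[F])\Theta_p\Big\}.\end{aligned}$$

The first term is $O(\Omega^{-1/4})$ by Eq. (S9). Every other term is at most $C_\Omega\,\omega^{-1/4}$. For $T_{p'}E_p[F]$, this follows from Eq. (S8), directly when the pairs overlap and after commuting the factors when they are disjoint. We apply Eq. (S1), let $\omega\to\infty$, and then let $\Omega\to\infty$. This proves Eq. (13). ∎

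## VI. Optimality of the convergence rate

Take $N=2$, $U=0$, $\delta=0$ and a fixed nonconstant one-sided drive, with $\omega\ell^2\to0$. The center of mass factors out.

Choose $\Phi$ with molecular amplitude $1$ and pair wave function $F_s$. By Sec. IV, $\|\Phi\|$ and $\|H_s\Phi\|$ are bounded uniformly in $\ell$. The static molecular amplitude $\beta_s(t)$ is therefore uniformly Lipschitz, and ${\rm Re}\,\beta_s\ge1/2$ on some fixed interval $[0,t_0]$.

Let $\mathcal E$ be the supremum of the left side of Eq. (9) on this interval. The difference $\varphi$ between the driven and static pair wave functions satisfies $\|\varphi\|\le\mathcal E$ and

$$(i\partial_t+\Delta)\varphi=g\rho\,\big[(c-c_0)\beta_s+O(\mathcal E)\big].$$

Pick $n\ne0$ with $c_n\ne0$. Multiply this equation by $e^{in\omega t}f(t)\phi(\sqrt\omega\,y)$ and integrate over $t$ and $y$. Here $f\ge0$ is a nonzero smooth function supported in $(0,t_0)$, and $\phi$ is smooth and compactly supported with $\phi(0)=1$.

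After integration by parts, the left side is at most $C\mathcal E\,\omega\cdot\omega^{-3/4}$ in modulus. The right side equals

$$g\,c_n\int f\beta_s\,dt+o(1)+O(\mathcal E),$$

and its leading term is bounded away from zero. Therefore $\mathcal E\ge C^{-1}\omega^{-1/4}$ for large $\omega$. ∎

## VII. One-sided waveforms and their truncation

For a one-sided drive, $c$ is a power series in $z=e^{i\theta}$. It is analytic in the unit disk, continuous on the closed disk, and of modulus one on the circle. By a classical theorem [19], such a function is a constant phase times a finite product of factors $(z_j-z)/(1-\bar z_jz)$, with $|z_j|<1$. Conversely, every such product is one-sided. Since $u=-\partial_\theta\arg c$,

$$u(\theta)=-\sum_j\frac{1-|z_j|^2}{|e^{i\theta}-z_j|^2},\qquad c_0=\prod_j|z_j|.$$

Equation (11) is the case of a single factor. Its truncation to $L$ harmonics is

$$u_L(\theta)=-1-2\sum_{n=1}^Lr^n\cos n\theta .$$

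The difference $u_L-u$ has zero mean and supremum at most $2r^{L+1}/(1-r)$. The two phase factors therefore differ by at most $C_r\,r^{L+1}$ in $H^1$. For the truncated drive, the Cauchy–Schwarz inequality gives

$$c_0=r+O(r^{L+1}),\qquad \sum_{n>0}n^{1/4}|c_n|\le C_r\,r^{L+1}.$$

The waveforms $u_L$ are bounded uniformly in $L$, so the constants in Theorem 1 do not depend on $L$. Under condition (12) we have $r^{L}\le(\mu/\omega)^{1/2}$, and hence $\vartheta\le C_r(\mu/\omega)^{1/4}$. ∎
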